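# Flag-transitive 2-(v,k,2) designs: missing examples and a short proof for v > 13⁴

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang and Montinaro have stated a classification of the flag-transitive $2$-$(v,k,2)$ designs whose group is not one-dimensional affine. We show that their theorem, as stated in the arXiv version, is false: it omits designs on $29^2$, $59^2$ and $89^2$ points. We then give a short proof, without machine computation, that it holds for $v>13^4=28561$. We do not obtain a corrected list for $v\le 13^4$.

## 1. Introduction and main result

A $2$-$(v,k,\lambda)$ *design* $\mathcal D$ consists of $v$ points and a set of $k$-subsets, called blocks, such that any two points lie in exactly $\lambda$ blocks. We always assume that $\mathcal D$ is *non-trivial*, that is, $2<k<v$. Every point lies in $r=\lambda(v-1)/(k-1)$ blocks, and $\mathcal D$ is *symmetric* if $r=k$. A group $G\le \mathrm{Aut}(\mathcal D)$ is *flag-transitive* if it is transitive on the incident point-block pairs.

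For $\lambda=1$, a classification of such pairs $(\mathcal D,G)$ with $G\not\le A\Gamma L_1(v)$ was announced in [BDDKLS], and the affine case was proved by Liebeck [Li]. For $\lambda=2$, the symmetric designs were studied by O'Reilly Regueiro [Re]. Liang and Zhou [LZ] and Devillers, Liang, Praeger and Xia [DLPX] reduced the general problem to affine and almost simple groups. The results on almost simple groups are collected by Alavi [Al]. Liang and Montinaro [LM] treated the affine case and stated the resulting classification as their Theorem 1.1. We refer throughout to the arXiv version of [LM]; we have not compared it with the journal text.

Our main result is the following.

**Theorem 1.1.** *Let $G$ be a flag-transitive automorphism group of a $2$-$(v,k,2)$ design $\mathcal D$ with $v>13^4$. Then one of the following holds:*

1. *$v$ is a prime power and $G\le A\Gamma L_1(v)$;*
2. *$\mathrm{Soc}(G)=PSL_n(3)$, and the blocks are the $3$-subsets of the lines of $PG_{n-1}(3)$;*
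3. *$\mathcal D$ is the $2$-$(q^n,3,2)$ design of Example 3.1, where $q\equiv1\pmod 3$ and $n\ge2$, and $G_0\le\Gamma L_n(q)$ has a normal subgroup $SL_n(q)$, $Sp_n(q)$, or $G_2(q)$ with $n=6$ and $q$ even.*

This is the assertion of [LM, Theorem 1.1] for $v>13^4$. The further family in [LM, Example 3.1(2)] does not appear, because its blocks are the affine lines over a subfield and so $\lambda=1$. The restriction on $v$ cannot be removed by adding the sporadic examples of [LM].

**Theorem 1.2.** *There are $2$-$(29^2,3,2)$, $2$-$(59^2,3,2)$ and $2$-$(89^2,4,2)$ designs with a flag-transitive affine group $G$ such that $G_0$ is non-soluble and has order coprime to $v$. None of these pairs $(\mathcal D,G)$ satisfies the conclusion of [LM, Theorem 1.1].*

Two comments on the scope of these results are needed.

- The theorem of [LM] cannot be proved at full strength, and Theorem 1.1 falls short of a complete repair. The finitely many degrees $v\le13^4$ are not classified here. They account for much of the case analysis in [LM], so part of our saving in length comes from omitting them.
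- Like [LM], we quote the almost simple case and the symmetric case. We use no result of [LM], no computer search, and none of the classifications for $\gcd(r,\lambda)=1$ or $v=k^2$ on which [LM] relies. We do use the classification of finite simple groups, through published tables of subgroups and representations.

### 1.1. Structure of the paper and outline of the proof

Section 2 contains three elementary lemmas, and Section 3 proves Theorem 1.2. Section 4 recalls Aschbacher's theorem and settles the natural modules. Sections 5 and 6 exclude all other groups.

The general plan is that of Liebeck [Li], which [LM] also follows: apply Aschbacher's theorem and count pure tensors or highest weight vectors. The division into block types in Lemma 2.4 and the calculation in Lemma 4.1 go back to [LM]. Placing a block stabiliser in a parabolic subgroup is a familiar device; see [DLPX]. The simplifications are these.

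- The bound $r>2\sqrt v$ holds whatever the parity of $r$.
- In odd characteristic, a block fixed by no non-trivial translation has a centroid. This turns the design condition into a count of differences (Lemma 2.5), which replaces computer searches.
- One argument treats all the natural modules (Proposition 4.2).
- One divisibility relation (Lemma 5.5) serves for groups of symplectic type and for alternating, sporadic and cross-characteristic groups.

## 2. Preliminaries

We start from the following known results.

**Theorem 2.1.** *Let $G$ be flag-transitive on a $2$-$(v,k,2)$ design $\mathcal D$.*

1. *Either $v=16$, or $G$ is point-primitive of affine or almost simple type* [DLPX, Theorem 1.1].
2. *If $G$ is point-primitive and almost simple, then $v\le176$ or Theorem 1.1(2) holds* [Al, Corollary 1.2].
3. *If $\mathcal D$ is symmetric and $G$ is primitive of affine type, then $v\le16$ or $G\le A\Gamma L_1(v)$* [Re].

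Two designs on $28$ points with group $P\Gamma L_2(8)$, listed in [LG], are absent from the table in [Al]. They do not affect (2).

**Hypothesis 2.2.** Except in Section 3, the point set is $V=\mathbb F_p^d$ with $v=p^d>13^4$, and $G=T{:}H$. Here $T$ is the translation group, and $H=G_0$ is irreducible and lies in no subgroup $\Gamma L_1(v)$. In particular $\mathcal D$ is not symmetric. We write $V^*=V\setminus\{0\}$, and groups act on the right.

**Lemma 2.3.**

1. *If $\Omega\subseteq V^*$ is $H$-invariant, then every block through $0$ meets $\Omega$ in $2|\Omega|/r$ points. We call this integer the* valency *of $\Omega$.*
2. *If a block $B$ contains $0$ and $y\ne0$, then a subgroup of index at most $2$ in $H_y$ fixes $B$.*

*Proof.* The group $H$ is transitive on the $r$ blocks through $0$, and these cover each vector of $\Omega$ twice. The group $H_y$ permutes the two blocks through $0$ and $y$. ∎

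**Lemma 2.4.** *We have $r>2\sqrt v$, and one of the following holds for a block $B$ through $0$:*

*(a) $T_B=1$, and $r=ik$ for an integer $i\ge2$;*

*(b) $|T_B|=p^t>1$, and either $B$ is a subspace, or $p$ is odd and $k=2p^t$. Moreover $d\ge4$, and either $k=\sqrt v$ or $k\le v^{1/3}$.*

*Proof.* If $T_B=1$, the $vr/k$ blocks fall into $i=r/k$ regular $T$-orbits. Here $i\ge2$ because $\mathcal D$ is not symmetric. Then $r^2=2i(v-1)k/(k-1)>4v$.

Otherwise $B$ is a union of cosets of the subspace $W$ corresponding to $T_B$. Distinct cosets $a+W$ in $B$ give distinct blocks $B-a$ containing $W$, so there are at most two cosets.

If $B=W$, then $t\ge2$, since distinct $1$-spaces meet only in $0$. Also $p^t-1$ divides $2(p^d-1)$, so $t$ is a proper divisor of $d$.

If there are two cosets, then $p$ is odd, since otherwise $B$ would be a subspace. Now $k-1=2p^t-1$ divides $v-1$. Write $d=at+e$ with $0\le e<t$. Then $2^a\equiv k^ap^e\equiv p^e \pmod{k-1}$, so $2^a\ge k\ge6$. If $a=3$, then $v=27$. Hence $a\ge4$ and $k\le2v^{1/4}\le v^{1/3}$.

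In both cases $k\le\sqrt v$, and so $r\ge2(\sqrt v+1)$. ∎

We use these lemmas in the following form. Suppose that $M$ divides $v-1$ and $r$ divides $2M$. Then there is a positive integer $\theta$ with

$$r=\frac{2M}{\theta},\qquad k=\frac{\theta(v-1)}{M}+1,\qquad \theta<\frac{M}{\sqrt v}.\tag{2.1}$$

In particular $M>\sqrt v$. We may take $M=\gcd(v-1,|H|)$, or $M=\gcd(v-1,|\Omega|)$ for any non-empty invariant set $\Omega\subseteq V^*$.

Call a block *centred* if its points sum to $0$.

**Lemma 2.5.** *Suppose that $p$ is odd and Lemma 2.4(a) holds. Then the centred blocks form one $H$-orbit of length $i$. Let $B$ be centred, let $x\in B$, and put $J=G_B$ and $h=|J_x|$. Then $J\le H$, $x\neq0$ and $|H|=rh$, and the following hold.*

1. *For each $y\in V^*$ there are exactly two triples $(a,b,B')$ with $B'$ centred, $a,b\in B'$ and $a-b=y$.*
2. *Exactly $2h/|H_y|$ points $a\in B$ satisfy $x-a\in y^H$. Every subgroup of odd order in $H_y$ is conjugate in $H$ to a subgroup of $J_x$.*
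3. *Suppose that $-1\in J$. Then $|H_x|=2h$. If $g\in J$ and $x-xg$ is a non-zero $\mathbb F_p$-multiple of a vector in $x^H$, then $xg^2=x$.*

*Proof.* Since $k$ divides $2(v-1)$, it is prime to $p$. So every block has a centroid, and every $T$-orbit of blocks contains exactly one centred block. Hence $H$ is transitive on the centred blocks and $J\le H$. As $J$ is transitive on $B$, we have $0\notin B$.

Translation by $-b$ identifies the triples in (1) with the blocks through $0$ and $y$. The stabiliser in $H$ of $B-x$ fixes the centroid $-x$, so it equals $J_x$. This gives $|H|=rh$, and (2) follows from Lemma 2.3.

Let $-1\in J$. The map $(a,b,B')\mapsto(-b,-a,B')$ permutes the two triples for $2x$ and fixes $(x,-x,B)$. So it fixes the other, which must be $(x,-x,B')$ with $B'\ne B$. Thus $x$ lies in exactly two centred blocks. They are conjugate under $H_x$, so $|H_x|=2h$.

The orbit of any non-zero multiple of $x$ therefore has valency $1$. Since $x-xg^{-1}=(x-xg)(-g^{-1})$ lies in the same orbit as $x-xg$, we obtain $xg=xg^{-1}$. ∎

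## 3. Examples

The first family is [LM, Example 3.1(1)].

**Example 3.1.** Let $V=\mathbb F_q^n$, and let $\omega\in\mathbb F_q^*$ have order $3$. The sets $\{a+b,\ a+\omega b,\ a+\omega^2b\}$ with $b\neq0$ are the blocks of a $2$-$(q^n,3,2)$ design invariant under $A\Gamma L_n(q)$. The group $T{:}H$ is flag-transitive whenever $H\le\Gamma L_n(q)$ and $H\cap GL_n(q)$ is transitive on $V^*$.

*Proof.* Two points $y,y'$ are completed to a block by $-\omega y-\omega^2y'$ and by $-\omega^2y-\omega y'$, and by no other point. A linear map sending $b$ to $\omega b$ permutes $\{b,\omega b,\omega^2b\}$ cyclically. ∎

The next two examples use the subgroup $SL_2(5)$ of $SL_2(p)$ for $p\equiv-1\pmod{10}$. Prime fields of this kind are omitted from the analysis of $SL_2(5)$ in [LM]. The groups in Example 3.2 are two of Zassenhaus's exceptional sharply $2$-transitive groups [Za].

**Example 3.2.** Let $(p,c)=(29,7)$ or $(59,29)$. Let $H=Z_c\times SL_2(5)\le GL_2(p)$, with $Z_c$ scalar, and let $G=T{:}H$. Take $g\in H$ of order $3$ and $x\in V^*$, and put $B=\{x,xg,xg^2\}$. Then $(V,B^G)$ is a $2$-$(p^2,3,2)$ design on which $G$ is flag-transitive.

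*Proof.* No non-identity element of $SL_2(5)$ has an eigenvalue in $Z_c$. So $H$ is semiregular on $V^*$. As $|H|=p^2-1$, the group $G$ is sharply $2$-transitive. The stabiliser $G_B$ fixes the centroid $0$, so it is semiregular on $B$ and equals $\langle g\rangle$. Hence $\lambda=3\cdot2/|G_B|=2$. ∎

**Example 3.3.** Let $H=\mathbb F_{89}^*\,SL_2(5)\le GL_2(89)$ and $G=T{:}H$, and let $j\in SL_2(5)$ have order $4$. For a suitable $x\in V^*$, the set $B=\{\pm x,\pm xj\}$ generates a $2$-$(89^2,4,2)$ design on which $G$ is flag-transitive.

*Proof.* The group $H$ has order $5280$ and induces $A_5$ on the $90$ points of $PG_1(89)$. Elements of order $3$ or $5$ fix no point, and each of the $15$ involutions fixes two. So $A_5$ has orbits of lengths $30$ and $60$. Accordingly $H$ has a *short* orbit of length $2640$ and a regular orbit on $V^*$.

Since $(1+j)^2=2j$, the element $1+j$ has order $4$ in $PGL_2(89)$. By Dickson's list of subgroups, it generates with $A_5$ a group containing $PSL_2(89)$. It therefore does not preserve the orbit of length $30$. Choose $x$ in the short orbit with $x+xj$ in the regular orbit. Note that $xj\notin\langle x\rangle$.

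The group $\langle j\rangle$ is transitive on $B$, so $G$ is flag-transitive on $B^G$. A non-identity element $t\in H$ fixing $B-x$ would fix $x$ and send $xj$ to $-xj$. Then $tj\neq 1$ would fix $x+xj$, which is impossible. Thus $r=5280$.

The block $B-x$ has one point $-2x$ in the short orbit, and two points $-(x+xj)$ and $(x+xj)j$ in the regular orbit. So the number of blocks through $0$ and $y$ is $5280/2640=2$ if $y$ is short, and $2\cdot5280/5280=2$ otherwise. ∎

*Proof of Theorem 1.2.* The designs are those of Examples 3.2 and 3.3. Apart from its Example 3.1, the affine pairs in [LM] with $G\not\le A\Gamma L_1(v)$ all have $v\le23^2$. When $v=p^2$, that example requires $G_0\ge SL_2(p)$ or $G_0\le\Gamma L_1(p^2)$. Our groups satisfy neither condition. ∎

## 4. Further reductions and Aschbacher's theorem

We return to Hypothesis 2.2.

**Lemma 4.1.** *If $v$ is a square, then $r$ does not divide $4(\sqrt v-1)$.*

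*Proof.* Otherwise $r=4(\sqrt v-1)$ and $k=(\sqrt v+3)/2$. Then $v^{1/3}<k<\sqrt v$, so $k$ divides $r=8k-16$ by Lemma 2.4. Hence $k\le16$, contrary to $v>13^4$. ∎

### 4.1. Aschbacher's theorem

Choose $n$ minimal such that $H\le\Gamma L_n(q)$, where $v=q^n$ and $q=p^f$. Then $n\ge2$. Put $Z=H\cap\mathbb F_q^*$ and $A=|H:Z|$. By Aschbacher's theorem [As] (see also [KL, BHR]), one of the following holds.

**(I)** $H$ permutes the summands of a decomposition $V=V_1\oplus\dots\oplus V_t$, where $t\ge2$ and the summands have equal size.

**(II)** $H$ normalises a decomposition $V=V_1\otimes\dots\otimes V_t$ over a subfield $\mathbb F_u$ of $\mathbb F_q$. The factors have dimension at least $2$, and their dimensions are equal if $t\ge3$. This covers the classes $\mathcal C_4$, $\mathcal C_5$ and $\mathcal C_7$.

**(III)** $n=s^a$ for a prime $s\neq p$, and $H$ normalises an absolutely irreducible $s$-group of symplectic type. Here $A$ divides $s^{2a}|Sp_{2a}(s)|f$, where $f$ divides $s-1$ if $s$ is odd and $f\le2$ if $s=2$.

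**(IV)** $H$ has a normal quasisimple subgroup $L$ that is absolutely irreducible and not realisable over a proper subfield. Here $A$ divides $|\mathrm{Aut}(S)|$, where $S=L/Z(L)$.

We call $H$ *small* if (III) holds, or if (IV) holds and $S$ is not of Lie type in characteristic $p$. For this purpose $Sp_4(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ are not regarded as being of Lie type in characteristic $p$.

We use the following facts from [HM] and [BHR, Chapter 4] about small groups of type (IV).

- If $n\le4$, then $q=p$ or $p^2$.
- If $n=2$, then $L=SL_2(5)$.
- If $n=3$, then $S$ is $A_5$, $A_6$ or $PSL_2(7)$, or else $S=A_7$ and $q=25$.
- If $n=4$, then $S$ is $A_5$, $A_6$, $A_7$, $PSL_2(7)$, $PSL_3(4)$ with $p=3$, or $PSp_4(3)$ with $q\equiv1\pmod3$.

### 4.2. The natural modules

Suppose that (IV) holds with $S$ of Lie type in characteristic $p$. A Sylow $p$-subgroup of $L$ has a $1$-dimensional fixed space, whose stabiliser $Q$ in $L$ is parabolic. Let $C$ be the set of non-zero vectors fixed by some Sylow $p$-subgroup of $L$. It is $H$-invariant, and $|C|=(q-1)|L:Q|$.

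**Proposition 4.2.** *Let $V$ be the natural module for one of the following groups $L$:*

$$SL_n(q),\quad Sp_n(q),\quad SU_n(q^{1/2})\ (n\ge3),\quad \Omega_n^\varepsilon(q)\ (n\ge4),\quad G_2(q)\ (n=6),\quad Sz(q).$$

*Then Theorem 1.1(3) holds.*

*Proof.* Let $B$ be a block through $0$. By Lemma 2.3 it contains some $y\in C$. Put $\ell=\mathbb F_qy$ and $Q=L_\ell$. Then $Q$ is a maximal parabolic subgroup, and $L$ is transitive on $C$. We have $L_B\ne L$, since otherwise $C\subseteq B$ and $r=2$.

**Step 1: $L_B\le Q$ and $B\cap C\subseteq\ell$.** By Lemma 2.3, $L_B$ contains a subgroup of index at most $2$ in $L_y$.

If $L$ has Lie rank at least $2$, then $L_y$ is perfect, because $v>13^4$. So in this case, and also whenever $p$ is odd, $L_B$ contains $O^{p'}(Q)$. A proper subgroup containing a Sylow $p$-subgroup lies in a parabolic subgroup [Se, (1.6)]. Hence $L_B$ lies in $Q$, and in no other conjugate of $Q$.

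If $p=2$ and the rank is $1$, then $L_B$ contains at least half of a Sylow $2$-subgroup of $Q$. For the fields in question, the Borel subgroups are the only maximal subgroups containing so large a $2$-group [BHR, Chapter 8]. Distinct Sylow $2$-subgroups meet trivially, so the same conclusion holds.

Applying this to every vector of $B\cap C$ proves Step 1.

**Step 2: $L$ is not unitary or orthogonal.** Otherwise $B$ contains a non-singular vector $z$. The group $L_z$ is $SU_{n-1}(q^{1/2})$ or an orthogonal group $\Omega_{n-1}(q)$ of some type, and it is perfect since $v>13^4$. So $L_z\le L_B\le Q$. But the only $1$-space fixed by $L_z$ is $\langle z\rangle$.

**Step 3: $L\ne Sz(q)$.** The fixed spaces of the centres of the Sylow $2$-subgroups of $Sz(q)$ form the Lüneburg spread [Ln, Chapter IV], which is $H$-invariant. Let $0\neq z\in B$. Then $L_B$ contains at least half of the centre that fixes $z$. By Step 1, this is the centre of the Sylow $2$-subgroup of $Q$. So $B$ lies in the component $W$ containing $\ell$.

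The blocks in $W$ form a $2$-$(q^2,k,2)$ design, on which the stabiliser of $W$ in $G$ is flag-transitive. This group preserves the partition of $W$ into cosets of $\ell$. As $q^2\neq16$, this contradicts Theorem 2.1(1).

**Step 4: the remaining groups.** Now $C=V^*$, so $B\subseteq\ell$. The blocks in $\ell$ form a $2$-$(q,k,2)$ design. Its flag-transitive group has $X=AGL_1(q)$ as a normal subgroup. Since $X$ is sharply $2$-transitive and $\lambda=2$, we have $|X_B|\ge k(k-1)/2$.

Suppose that $T_B$ corresponds to a subspace $W\ne0$, so that $k=|W|$ or $2|W|$. The stabiliser of $W$ in $\mathbb F_q^*$ is $\mathbb F_w^*$ for some subfield $\mathbb F_w$, and $|W|$ is a power of $w$. Thus $k(k-1)/2\le|W|(w-1)$, which forces $k=|W|=w$. All blocks through $0$ are then $1$-spaces over $\mathbb F_w$, contrary to $\lambda=2$.

So $T_B=1$. Then $X_B$ is cyclic, fixes one point of $\ell$, and is semiregular on the others. Its orbits on $B$ have equal length, so $|X_B|\le k$. This gives $k=|X_B|=3$. Hence $q\equiv1\pmod3$, and $B$ is a block of Example 3.1. Since $G$ is flag-transitive on that design, it equals $\mathcal D$. ∎

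## 5. The geometric group case

In this section we prove the following.

**Theorem 5.1.** *None of (I), (II), (III) holds.*

Lemmas 5.3–5.5 also apply to small groups of type (IV).

### 5.1. Direct sums and tensor products

**Lemma 5.2.** *Neither (I) nor (II) holds.*

*Proof.* In case (I) put $w=|V_1|$. Then $r$ divides $2t(w-1)$. For $t=2$ this contradicts Lemma 4.1. For $t\ge3$, the inequality $t(w-1)>w^{t/2}$ gives $v\le7^3$.

In case (II) let $\Omega$ be the set of non-zero pure tensors, and put $M=\gcd(|\Omega|,v-1)$.

Suppose that there are $t\ge3$ factors of dimension $a$. Then $\sqrt v<|\Omega|<u^{ta}$ forces $(a,t)=(2,3)$. Now $|\Omega|=(u-1)(u+1)^3$, so $M$ divides $4(u^2-1)<\sqrt v$, a contradiction.

Thus $t=2$. If the dimensions are $a\le b$, then $|\Omega|=(u^a-1)(u^b-1)/(u-1)$.

For $a\ge3$, the inequality $|\Omega|>\sqrt v$ leaves three cases.

- $(a,b)=(3,3)$. Here $M$ divides $3(u^3-1)<\sqrt v$.
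- $(a,b)=(3,4)$. Here $u\ge3$, and (2.1) gives $r=2(u^2+u+1)(u^4-1)$ and $k=u^6-u^5+u^3-u+2$. Since $v^{1/3}<k<\sqrt v$, we need $k\mid r$. This fails for $u=3,4,5$, and $2<r/k<3$ for $u\ge7$.
- $(a,b,u)=(3,5,2)$. Here $(r,k)=(434,152)$, contrary to Lemma 2.4.

So $a=2$. If $b$ is even, then $M$ divides $2(u^b-1)$, contrary to Lemma 4.1. Hence $b$ is odd and $M=|\Omega|=(u+1)(u^b-1)$. Put $N=(u^b+1)/(u+1)$. Then $k=\theta N+1$, and $\theta\le u$ is the valency of $\Omega$.

We have $k\ne\sqrt v$, because $N\nmid u^b-1$. If $k\le v^{1/3}$, then $b=3$ and $k=u^2-u+2$, which is not of the form allowed by Lemma 2.4(b). So Lemma 2.4(a) holds, and $i\theta k=2M$.

Modulo $N$ this equation reads $i\theta\equiv-4(u+1)$. Write $i\theta=mN-4(u+1)$ with $m\ge1$. Substituting gives

$$\theta\,(mN-4u-4)+m=2(u+1)^2.$$

For $b\ge5$ the left side is too large, since $v>13^4$. So $b=3$, $u\ge7$ and $N=u^2-u+1$.

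- If $m=1$, then $u^2-5u-3$ divides $7(2u+1)$ and is coprime to $2u+1$. This is impossible for $u\ge7$.
- If $m\ge2$ and $\theta\ge2$, then $u\le8$, and neither $u=7$ nor $u=8$ gives a solution.
- If $\theta=1$, then $m=2+(10u+2)/(u^2-u+2)$, which forces $u=11$.

It remains to exclude $u=11$, where $\theta=1$, $k=112$ and $r=2^4\cdot3\cdot5\cdot7\cdot19$. Here $H\le GL_2(11)\circ GL_3(11)$. The image of $H$ in $PGL_3(11)$ has order divisible by $19$. So it is either the whole group or a subgroup of $133{:}3$.

In the first case $H$ contains $1\otimes SL_3(11)$. The stabiliser in $SL_3(11)$ of a non-zero vector $y\in V_2$ is perfect. It therefore fixes a block through $0$ and a pure tensor $e\otimes y$. This block also contains a tensor of rank two, whose orbit under that stabiliser has length at least $11^3-11>k$. This is a contradiction.

In the second case the $2$-elements of $H$ lie in $GL_2(11)\otimes1$. Use the notation of Lemma 2.5. Since $16\mid k$, the group $J$ contains a Sylow $2$-subgroup $SD_{16}$ of $GL_2(11)$, and $h$ is odd. The four reflections $\tau$ in $SD_{16}$ give four distinct points $x\tau$ with $x-x\tau\in\Omega$. This contradicts $\theta=1$. ∎

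### 5.2. Small groups in dimensions two and four

**Lemma 5.3.** *If $H$ is small, then $(n,q)\ne(2,p)$.*

*Proof.* Suppose otherwise. Then $p\ge173$, and Lemmas 2.4(a) and 2.5 apply. Bars denote images modulo scalars. If $\bar H$ were cyclic or dihedral, then (I) would hold or $H\le\Gamma L_1(p^2)$. So $\bar H$ is $A_4$, $S_4$ or $A_5$.

Lifts of two distinct commuting involutions of $\bar H$ anticommute, so $-1\in Z$. The stabiliser in $\bar H$ of a $1$-space is cyclic of order at most $5$. Put $N=|\bar H|$, $c=(p-1)/|Z|$ and $z=|J\cap Z|$. From $r=N|Z|/h$ we obtain

$$p+1=\frac{N(k-1)}{2ch},\qquad k=\frac{z|\bar J|}{h}.\tag{5.1}$$

We record two consequences of Lemma 2.5(2).

**(α)** Let $h\le2$ and $N\ne12$, and let $s$ be an odd prime dividing $N$. Then no element of order $s$ in $H$ has eigenvalue $1$. Now $H'\le SL_2(p)$ contains an element of order $s$. If $s$ divided $|Z|$, this element would be diagonalisable, and some $Z$-multiple of it would have order $s$ and eigenvalue $1$. So $s\nmid|Z|$, and all elements of order $s$ in $H$ have determinant $1$.

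**(β)** If $c=h=1$, then no two reflections in $J$ are conjugate in $H$. Indeed, for two such reflections $\tau,\tau'$, the vectors $x-x\tau$ and $x-x\tau'$ would be distinct and lie in one $H$-orbit. This orbit has valency $1$, because $-\tau$ fixes $x-x\tau$.

*Case 1: $-1\in J$.* Lemma 2.5(3) gives $2h\le5$ and, applied to scalars, $z=2$. If $N=12$, then (5.1) gives $p<138$. So $N\ne12$.

Let $j\in J$ have odd prime order, and write $j=j_1^2$ with $j_1\in\langle j\rangle$. By (α), $\det j_1=1$, so $1+j=\mathrm{tr}(j_1)\,j_1$. Lemma 2.5(3) with $g=-j$ gives $xj^2=x$, contrary to (α). Hence $J$ is a $2$-group.

Now (5.1) leaves only $c=h=1$ and $(N,k,p)=(60,8,209)$ or $(24,16,179)$. As $209$ is composite, $p=179$. Then $J$ is a Sylow $2$-subgroup of $H$. It contains a reflection $\tau$, because $|H_x|=2$. Since $\bar\tau$ lies in a four-group of $\bar J\cong D_8$, the reflections $\tau$ and $-\tau$ are conjugate. This contradicts (β).

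*Case 2: $-1\notin J$.* Then $z$ is odd, and $\bar J$ contains no four-group. So $\bar J$ is cyclic of order at most $5$, or dihedral of order $6$ or $10$.

The $1$-spaces conjugate to $\langle x\rangle$ contain at most $(p-1)N/h$ non-zero vectors. These form a set of valency at most $2c$, so $z\le2c+1$. Then (5.1) gives $N|\bar J|>116h^2$. Therefore

$$(N,h,|\bar J|)=(24,1,6),\qquad (60,2,10),\qquad\text{or}\qquad (N,h)=(60,1).$$

By (α), $z$ is coprime to $N$. Since $z$ divides both $k$ and $p-1$, equation (5.1) shows that $z$ divides $N/4+ch$. Since $2cz$ divides $p-1$, it also shows that $4c^2h^2<N|\bar J|$. For $z>1$ these conditions leave the following.

| $(N,h)$ | $(c,z)$ | values of $p+1$ |
|---|---|---|
| $(24,1)$ | $(4,5),\ (5,11)$ | $87,\ 156$ |
| $(60,2)$ | $(3,7)$ | $170$ |
| $(60,1)$ | $(6,7),\ (7,11),\ (11,13)$ | $205,\ 210,\ 345$, or at most $170$ |

None gives a prime $p\ge173$. So $z=1$, and (5.1) forces $N=60$, $c=h=1$ and $J\cong D_{10}$. This contradicts (β). ∎

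**Lemma 5.4.** *If $H$ is small, then $n\neq4$ and $(n,q)\ne(2,p^2)$.*

*Proof.* Suppose otherwise, and write $v=w^4$, so that $w=p$ or $p^2$. The prime divisors of $A$ are at most $7$, and $25\nmid A$. Since $w^2+1$ is not divisible by $3$, $4$ or $7$, we find that $r$ divides $20(w^2-1)$. By Lemma 4.1, $5$ divides both $A$ and $w^2+1$. Hence $w=p\ge17$, and

$$r=\frac{20(p^2-1)}{\theta},\qquad k=\frac{\theta(p^2+1)}{10}+1,\qquad\theta\le9.$$

In case (b) of Lemma 2.4 we would have $k=p^2$ or $k=2p$. These give $p^2+1\mid20$ and $2p-1\mid15$ respectively, which is impossible. So $r=ik$, and eliminating $p$ gives

$$k\,(200-i\theta^2)=40(\theta+5).$$

Since $k>29\theta$, the positive integer $200-i\theta^2$ is less than $40(\theta+5)/(29\theta)$. This leaves three possibilities:

- $\theta=1$, with $k\mid240$ and $k\ge30$;
- $(\theta,k)=(2,70)$;
- $(\theta,k)=(3,160)$.

The number $10(k-1)/\theta-1$ must equal $p^2$. Hence $(p,k)=(17,30)$ or $(23,160)$. We use the notation of Lemma 2.5.

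*Suppose that $(p,k)=(17,30)$.* Then $r=5760$, so every $H$-orbit on $V^*$ has length divisible by $9$. If $n=4$, a Sylow $3$-subgroup of $H$ is elementary abelian. It then has an orbit of length at most $3$ on $V^*$, a contradiction.

So $n=2$, $L=SL_2(5)$ and $3$ divides $|Z|$. Then $H$ contains a non-scalar element of order $3$ that fixes a non-zero vector, and so does $J_x$. As $5\mid k$, the order of $J/(J\cap Z)$ is divisible by $15$. Hence $L\le J$. But the orbits of $L$ on $V^*$ have length $120>k$.

*Suppose that $(p,k)=(23,160)$,* so that $\theta=3$ and $i=22$.

In case (III), $H$ normalises $E=Q_8\circ D_8$, and $H/Z\le2^4.S_5$. Since $32$ divides $|J|$ and $4\nmid|Z|$, the image of $J$ meets $2^4$ non-trivially. An element of order $5$ in $J$ acts irreducibly on $2^4$, so $E\le J$.

The $(-1)$-eigenspaces of the ten non-central involutions $\tau\in E$ contain altogether $10(p^2-1)$ non-zero vectors. These form an invariant set of valency $3$, which contains every non-zero $x-x\tau$. But $|E_x|\le2$, so there are at least five distinct points $x\tau\neq x$. This is a contradiction.

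In case (IV), $|L:L\cap J|$ divides $22$, so $L\le J$. Thus $L$ fixes every centred block. A Sylow $3$-subgroup $R$ of $L$ fixes the same number $k_0$ of points in each of them, and $k_0>0$ since $3\nmid k$. As $23\equiv2\pmod3$, the fixed space of $R$ has order $23^2$. Counting the $R$-fixed triples in Lemma 2.5(1) gives

$$22\,k_0(k_0-1)=2(23^2-1).$$

So $k_0(k_0-1)=48$, which is impossible. ∎

### 5.3. Small groups in other dimensions

From now on, for small $H$ we put $M=\gcd(v-1,|H|)$ and $n_1=\gcd(n,12)$. Let $\rho$ be the largest divisor of $A$ composed of primes modulo which the order of $q$ divides $n$ but not $12$. Each such prime is $11$ or at least $17$.

**Lemma 5.5.** *The number $M$ divides $(n/n_1)(q^{n_1}-1)\rho$. If $n\nmid12$, then $\rho>1$ and*

$$(n/n_1)\,\rho>q^{\,n/2-n_1}.\tag{5.2}$$

*Proof.* Let $s$ be a prime dividing $M$. If $s$ divides $q^{n_1}-1$, then $q^n-1$ and $(n/n_1)(q^{n_1}-1)$ have the same $s$-part. Otherwise $s\nmid|Z|$, and the $s$-part of $M$ divides $\rho$. This proves the first claim, and (5.2) follows from $M>\sqrt v$.

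Suppose that $n\nmid 12$ and $\rho=1$. If $n=8$ or $24$, this contradicts Lemma 4.1. For all other such $n$ it gives $M\le\sqrt v$. ∎

*Proof of Theorem 5.1.* By Lemmas 5.2–5.4 we may assume that (III) holds with $n\ne2,4$. If $n=3$, then $A$ is a $\{2,3\}$-number, so $M$ divides $3(q-1)<\sqrt v$.

Otherwise $n\nmid12$, and $\rho$ divides $\prod_{j=1}^a(s^{2j}-1)<n^{a+1}$. The primes dividing $\rho$ are congruent to $1$ modulo $8$, $9$ or $s$, according as $s=2$, $s=3$ or $s\ge5$. So $\rho=1$ if $a=1$ or $n\in\{8,9,27\}$, and $\rho$ divides $17$ if $n\in\{16,32,64\}$. For all other $n$ we have $n^{a+2}<q^{n/2-n_1}$, because $q>s$. Each case contradicts Lemma 5.5. ∎

## 6. The quasisimple case

It remains to consider (IV).

**Theorem 6.1.** *If (IV) holds, then $L$ and $V$ are as in Proposition 4.2.*

### 6.1. Groups of Lie type in characteristic p

**Lemma 6.2.** *Theorem 6.1 holds when $S$ is of Lie type in characteristic $p$.*

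*Proof.* With $C$ as in Section 4.2, we have $|C|=(q-1)|L:Q|>\sqrt v$.

Suppose first that $V$ is not a twist of a restricted module. By Steinberg's tensor product theorem [KL, Section 5.4], $C$ consists of pure tensors over the algebraic closure. The inequality then leaves only $SL_2(q^2)$ with $n=4$ and $SL_3(q^2)$ with $n=9$. The first of these acts as $\Omega_4^-(q)$.

Now let $V$ be restricted, and let the algebraic group have rank $l$ and $N$ positive roots. Then $|C|<q^{N+l}$, so $n<2N+2l$. The modules of such dimensions are listed by Lübeck [Lb]. They are the natural, spin and minimal modules, and composition factors of adjoint modules and of small symmetric or exterior powers.

We compare $|C|$ with $\sqrt v$ for each of these modules. Apart from those in Proposition 4.2, only the following survive. For even $u$, read $Spin_{2m+1}(u)$ as $Sp_{2m}(u)$.

| $L$ | $v$ | $\lvert C\rvert$ |
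|---|---|---|
| $SL_2(u)$ | $u^3$ | $u^2-1$ |
| $SL_3(u),\ SU_3(u)$ | $u^7,\ u^8$ | $(u^3\mp1)(u\pm1)$ |
| $SL_3(u^2)$ | $u^9$ | $(u-1)(u^4+u^2+1)$ |
| $SL_m(u)$, $m=5,6,7$ | $u^{m(m-1)/2}$ | $(u^m-1)(u^{m-1}-1)/(u^2-1)$ |
| $SL_6(u)$ | $u^{20}$ | $(u^2+1)(u^3+1)(u^5-1)$ |
| $SU_5(u),\ SU_6(u)$ | $u^{20}$ | $(u^2-1)(u^3+1)(u^5+1)$ |
| $Sp_6(u)$ | $u^{13},\ u^{14}$ | $(u^6-1)(u^2+1)$ or $(u^4-1)(u^3+1)$ |
| $Spin_7(u)$ | $u^8$ | $(u^4-1)(u^3+1)$ |
| $Spin_8^-(u),\ Spin_9(u),\ Spin_{10}^+(u)$ | $u^{16}$ | $(u^8-1)(u^3+1)$ |
| $Spin_{10}^-(u),\ Spin_{11}(u),\ Spin_{12}^+(u)$ | $u^{32}$ | $(u^8-1)(u^3+1)(u^5+1)$ |
| $G_2(u),\ {}^2G_2(u)$ | $u^7$ | a divisor of $u^6-1$ |
| ${}^3D_4(u)$ | $u^{24}$ | $(u^6-1)(u^8+u^4+1)$ |
| $F_4(u)$ | $u^{25},\ u^{26}$ | $(u^{12}-1)(u^4+1)$ |
| $E_6(u)$ | $u^{27}$ | $(u^9-1)(u^8+u^4+1)$ |
| $E_7(u)$ | $u^{56}$ | $(u^{14}-1)(u^9+1)(u^5+1)$ |

In the rows with $v=u^{16}$ or $u^{24}$, and for $Spin_7(u)$ and $SL_5(u)$, the number $\gcd(|C|,v-1)$ divides $2(\sqrt v-1)$. This contradicts Lemma 4.1.

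In all other cases the greatest common divisor is less than $\sqrt v$, with one exception: it equals $217$ for $SL_6(2)$ with $v=2^{15}$. There $(r,k)=(434,152)$, contrary to Lemma 2.4. ∎

### 6.2. The other simple groups

**Lemma 6.3.** *If (IV) holds, then $H$ is not small.*

*Proof.* Suppose that $H$ is small. By Lemmas 5.3 and 5.4, $n\ne2,4$. Recall that $M>\sqrt v$ and that $M$ divides $(q-1)|\mathrm{Aut}(S)|$.

*Fully deleted permutation modules.* Suppose that $V$ is this module for $A_c$. If $p\nmid c$, then $v=p^{c-1}$ and there is an invariant set of size $c(p-1)$. If $p\mid c$, then $v=p^{c-2}$ and there is one of size $\binom c2(p-1)$. For $v>13^4$ these sizes are less than $\sqrt v$. We exclude these modules from now on, and take the remaining possibilities for $S$ from [HM].

*Dimension $3$.* Here $q\ge31$. For $S=A_5$ or $A_6$, the number $M$ divides $3(q-1)$, which is too small.

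For $S=PSL_2(7)$, each involution has a $1$-dimensional eigenspace, and each subgroup of order $3$ has a $1$-dimensional fixed space. There are $21$ involutions and $28$ such subgroups, so $r$ divides $14(q-1)$. Then (2.1) forces $7\mid q^2+q+1$ and $q\le46$. So $q=37$ and $(r,k)=(504,202)$, contrary to Lemma 2.4.

*Dimension $6$.* Here $q\ge7$. If $S\ne PSL_2(13)$, then $A$ has no prime divisor exceeding $11$, and $49\nmid A$. So $M$ divides $(q^2-1)\gcd(q^4+q^2+1,21)$. This exceeds $q^3$ only for $q=11,16,17,19$. In these cases $\theta=1$, and $(r,k)$ is respectively

$$(5040,704),\quad(10710,3134),\quad(12096,3992),\quad(15120,6224).$$

If $S=PSL_2(13)$, then $\mathbb F_q=\mathbb F_p(\sqrt{13})$ and $M$ divides $\gcd(q^6-1,\,2184(q-1))$. This exceeds $q^3$ only for $q=17$ and $q=23$, where it equals $8736$ and $48048$. So $k=2764$ for $q=17$, and $k\in\{3082,6163,9244\}$ for $q=23$.

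In all these cases $v^{1/3}<k<\sqrt v$ and $k\nmid r$, contrary to Lemma 2.4.

*Dimension $12$.* The primes dividing $A$ lie in $\{2,3,5,7,11,13,23\}$. Moreover $\gcd\big((q^{12}-1)/(q^2-1),A\big)$ divides $2\cdot3\cdot5^4\cdot7\cdot13$. So $q\le23$, and a direct check gives $M\le q^6$ for $4\le q\le23$.

For $q=3$, the number $M$ divides $7280$. Then $r=14560/\theta$ and $k=73\theta+1$, with $\theta\in\{1,2,4,5,7,8\}$. None of these values of $k$ divides $r$ or has the form $3^t$ or $2\cdot3^t$.

*Dimensions $5$ and $7,\dots,11$.* The condition $\rho>1$ leaves the following possibilities.

- $n=5$ or $10$, and $\rho=11$. Then $M$ divides $55(q-1)$ or $55(q^2-1)$ respectively. The factor $5$ is needed only if $5$ divides $q-1$ or $q^2-1$ respectively. In both cases $M\le\sqrt v$.
- $n=11$ and $\rho=23$. Then $M$ divides $253(q-1)$, and it divides $46$ if $q=3$. So $M\le\sqrt v$.
- $n=8$, $\rho=17$ and $S=PSL_2(17)$. Then $M\le4896(q-1)$, and $q$ has order $8$ modulo $17$. So $q=8$ or $9$, and $M\le1088<\sqrt v$.
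- $n=9$, $\rho=19$, and $S=PSL_2(19)$ or $J_3$. Then $M$ divides $171(q-1)$, which forces $v=2^{18}$ and $M=513$.

*Dimensions $n\ge13$.* For $n>250$, the lower bounds for degrees in [KL, Section 5.3] and [Ja, Theorem 7] give $(q-1)|\mathrm{Aut}(S)|_{p'}\le\sqrt v$.

For $13\le n\le250$ we apply Lemma 5.5 to the list in [HM]. Up to $n=24$, the only primes that can divide $\rho$ are as follows.

| $n$ | 14 | 15 | 16 | 18 | 20 | 21 | 22 | 23 |
|---|---|---|---|---|---|---|---|---|
| primes | 29 | 11, 31 | 17 | 19, 37 | 11, 41 | 43 | 23 | 47 |

Beyond this, (5.2) requires $\rho>100$ for $25\le n\le35$, $\rho>21$ for $n=36$, and $\rho>1000$ for $n>36$. The only groups that can satisfy (5.2) with $\rho>1$ are:

- $PSL_2(u)$, with $(u,n)=(31,15)$, $(17,16)$, $(19,18)$, $(37,18)$, $(41,20)$, $(37,36)$ or $(73,36)$;
- $J_3$, with $n=18$;
- $PSp_4(11)$, with $n=60$.

For each of these, $\gcd\big(v-1,(q-1)|\mathrm{Aut}(S)|\big)\le\sqrt v$, except that it equals $513$ for $J_3$ with $v=2^{18}$.

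*The case $v=2^{18}$ and $M=513$.* Here $r=1026$, so every $H$-orbit on $V^*$ has length divisible by $27$. If $S=PSL_2(19)$, a Sylow $3$-subgroup of $H$ lies in $Z_3\times Z_9$. It then has an orbit of length at most $9$, a contradiction.

If $S=J_3$, every proper subgroup of $L$ has index at least $6156$ [At]. So $L$ fixes every block through $0$. Then $r\le|H:L|\le6$, which is again a contradiction. ∎

Lemmas 6.2 and 6.3 prove Theorem 6.1.

*Proof of Theorem 1.1.* By Theorem 2.1, either (1) or (2) holds, or Hypothesis 2.2 is satisfied. In the last case one of (I)–(IV) holds. By Theorems 5.1 and 6.1, the group $H$ is as in Proposition 4.2, and that proposition gives (3). ∎
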